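\documentclass[a4paper,10pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{lmodern}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathscr{U}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Diff}{Diff}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title[Prescribing the entire zero set]{Prescribing the entire zero set of solutions of elliptic equations on open manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to arbitrarily small diffeomorphisms, which submanifolds of codimension $k\geq 2$ of a non-compact manifold are the entire transversal zero set of $k$ solutions of given second order elliptic equations with smooth real coefficients. The only obstruction is topological. In particular, every such equation has a complex valued solution without zeros, and every locally finite link in $\R^3$ is, after a small deformation, the zero set of a complex valued solution of any given stationary Schr\"odinger equation, with no additional components.
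\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with an analogue, for second order elliptic equations, of Weierstrass' theorem on holomorphic functions with prescribed zeros. That theorem has two aspects: the function vanishes on the given set, and it vanishes nowhere else. For holomorphic functions the second aspect is handled by products and exponentials. These are not available for solutions of an elliptic equation, and even the existence of a complex valued solution with empty zero set is not obvious.

The first aspect has been studied extensively. Berry and Dennis \cite{BerryDennis} constructed complex solutions of the Helmholtz equation in $\R^3$ whose zero sets contain torus knots; see also \cite{Berry}. Enciso and Peralta-Salas \cite{EncisoPeralta} considered a class of equations on $\R^d$ and submanifolds of codimension $k\geq 2$ with trivial normal bundle whose components are compact or suitably controlled at infinity. They proved that, after a small deformation, such a submanifold is a union of connected components of the common zero set of $k$ solutions. For finite links and eigenfunctions of the harmonic oscillator a result of the same kind is due to Enciso, Hartley, and Peralta-Salas \cite{EncisoHartleyPeralta}. The last two papers approximate a local solution by a global one. This gives no information away from the submanifold, and it leaves open whether the other components of the zero set can be avoided.

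The case of the empty set arises in hybrid inverse problems. The reconstruction procedure of Bal and Uhlmann \cite{BalUhlmann} begins with the division by a solution without zeros. Such a solution is known to exist locally, and globally if a maximum principle or complex geometrical optics solutions are available. For general coefficients, the combination of Runge approximation with Whitney's projection argument, used by Greene and Wu \cite{GreeneWu} and developed by Alberti and Capdeboscq \cite{AlbertiCapdeboscq}, gives $d+1$ solutions without common zeros on a compact set in dimension $d$.

We settle both questions for arbitrary second order elliptic operators with smooth real coefficients on an arbitrary connected non-compact manifold $M$ of dimension at least two. If $k\geq 2$ and $0$ is a regular value of a smooth map $f:M\to\R^k$, then there are $k$ global solutions whose common zero set is \emph{exactly} the image of $f^{-1}(0)$ under a diffeomorphism arbitrarily close to the identity (Theorem \ref{main}). No assumption is made on the zero order terms or on the behavior at infinity. In particular, two real solutions always suffice to avoid common zeros (Corollary \ref{zero free}), and this number is optimal.

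The components of $f$ are replaced by solutions one at a time, and each replacement is controlled only where all other components vanish. This is the scheme of the removal of singularities of Gromov and Eliashberg \cite[Section 2.1]{Gromov}. Alternating between components is also familiar from the construction of proper harmonic maps on open Riemann surfaces \cite{AlarconLopez}. The main difficulty occurs for $k=2$, where the set to be controlled is the nodal hypersurface of a solution. It may enclose bounded regions, in which case Runge approximation fails.

Section \ref{runge} provides the approximation results we need, and section \ref{deformations} introduces the deformations from which the proof is built. In section \ref{nodal} we construct solutions whose nodal sets enclose no bounded region in a given compact set. The main theorem is proved in section \ref{prescribed}, and section \ref{complex} contains its consequences for complex valued solutions.\\

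We write $Z(f)=f^{-1}(0)$, and ``near $K$'' means ``in an open neighborhood of $K$''. A Riemannian metric on $M$ is fixed. It defines the volume $|A|$ of a set $A$ and, for compact $K$, the seminorms $\|f\|_{r,K}=\max_{i\leq r}\sup_K|\nabla^i f|$ of the Fr\'echet space $C^\infty(M,\R^k)$. A closed embedding of $M$ into a Euclidean space allows us to apply these seminorms to maps into $M$ as well. The group $\Diff(M)$ carries the strong (Whitney) $C^\infty$-topology. Our reference for differential topology is \cite{Hirsch}.

\section{Runge sets and approximation by global solutions}\label{runge}

\noindent\textbf{General assumption.} $M$ is a connected, non-compact smooth manifold without boundary of dimension $d\geq 2$. The letters $L,L_1,\ldots,L_k$ denote linear elliptic differential operators of second order on $M$ with smooth real coefficients. Functions are real valued unless stated otherwise.

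\begin{definition}
A \emph{hole} of a closed set $A\subseteq M$ is a relatively compact connected component of $M\setminus A$. A compact set without holes is called a \emph{Runge set}. The empty set is admitted.
\end{definition}

For compact $A$, the union $\widehat A$ of $A$ and its holes is a Runge set, and $A\subseteq B$ implies $\widehat A\subseteq\widehat B$, see \cite[Section 3.10]{Narasimhan}. Hence $M$ can be exhausted by Runge sets.

\begin{proposition}\label{holes}
Let $K$ be a Runge set.
\begin{enumerate}
\item[i)] If the closed set $A$ has no hole contained in $K$, then $A\cap K$ is a Runge set.
\item[ii)] $K$ has a neighborhood basis of smoothly bounded Runge sets.
\item[iii)] $K\cup A$ is a Runge set if $A$ is a compact subset of a submanifold of codimension at least two, or a closed coordinate ball disjoint from $K$, or a smooth embedded compact arc which meets $K$ exactly in one of its endpoints.
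\end{enumerate}
\end{proposition}

\begin{proof}
i) A hole $D$ of $A\cap K$ cannot meet $M\setminus K$, for it would then contain a component of $M\setminus K$. Thus $D\subseteq K$, so $D\cap A=\emptyset$. Since $\partial D\subseteq A$, the set $D$ is a hole of $A$ contained in $K$.

ii) Let $N_1\supseteq N_2\supseteq\ldots$ be smoothly bounded compact neighborhoods of $K$ with intersection $K$. The sets $\widehat N_m$ are smoothly bounded, too. Every $x\notin K$ is joined to a point outside $\widehat N_1$ by a path in $M\setminus K$. For large $m$ this path misses $N_m$, so $x\notin\widehat N_m$. Hence the $\widehat N_m$ decrease to $K$.

iii) Removing $A$ does not disconnect any component of $M\setminus K$. In the first case this follows by general position. In the second case one uses that the boundary sphere is connected, as in the proof of \cite[Theorem 4.4]{Kalmes}. In the third case a path crossing the arc can be led around its free endpoint. As $A$ is compact, none of the resulting components is relatively compact.
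\end{proof}

By Aronszajn's theorem \cite{Aronszajn}, the transpose of $L$ has the unique continuation property. Therefore the following theorem of Malgrange \cite[Chapter III]{Malgrange} and Lax \cite{Lax} applies.

\begin{theorem}\label{LM}
The map $L:C^\infty(M)\to C^\infty(M)$ is surjective. If $K$ is a Runge set and $Lh=0$ near $K$, then for all $r\in\N$ and $\varepsilon>0$ there is $u\in C^\infty(M)$ with $Lu=0$ and $\|u-h\|_{r,K}<\varepsilon$.
\end{theorem}

By the Open Mapping Theorem, every null sequence in $C^\infty(M)$ is thus the image under $L$ of a null sequence. We use this to see that the equation need not hold on a set of measure zero. Results of this type go back to Browder \cite{Browder}.

\begin{proposition}\label{null sets}
Let $K$ and $A$ be compact sets such that $|A|=0$ and $K\cup A$ is a Runge set. Let $h\in C^\infty(M)$ satisfy $Lh=0$ near $K$. Then there are $u_\nu\in C^\infty(M)$ with $Lu_\nu=0$ and $\|u_\nu-h\|_{1,K\cup A}\to 0$.
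\end{proposition}

\begin{proof}
Choose smooth functions $0\leq\beta_\nu\leq 1$ which equal $1$ near $A$, are supported in a fixed compact set, and satisfy $|\supp\beta_\nu|\to 0$. Then $g_\nu:=\beta_\nu Lh$ tends to $0$ in $L^p$ for every $p<\infty$. Let $Q$ be a properly supported parametrix, so that $LQ=I-R$ with a smoothing operator $R$. For $d<p<\infty$ we have $Qg_\nu\to 0$ in $W^{2,p}_{\mathrm{loc}}(M)$, hence in $C^1(M)$. Moreover, $Rg_\nu\to 0$ in $C^\infty(M)$, so $Rg_\nu=Lv_\nu$ with $v_\nu\to 0$ in $C^\infty(M)$.

The smooth functions $h_\nu:=h-Qg_\nu-v_\nu$ converge to $h$ in $C^1(M)$, and $Lh_\nu=(1-\beta_\nu)Lh$ vanishes near $K\cup A$. Now apply Theorem \ref{LM} to $h_\nu$.
\end{proof}

\begin{remark}\label{spanning}
Taking $K=\emptyset$, $A=\{x\}$, and $h=1$, we find for each $x\in M$ a global solution of $Lu=0$ which is positive near $x$. Hence for every compact set there are finitely many global solutions without common zeros in it.
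\end{remark}

\section{Deformations of transversal maps}\label{deformations}

A map $f=(f_1,\ldots,f_k)\in C^\infty(M,\R^k)$ is called \emph{transversal} if $0$ is a regular value of $f$. This includes the case $Z(f)=\emptyset$. It is called a \emph{solution} on an open set if $L_jf_j=0$ there for all $j$.

\begin{definition}
Let $f$ be transversal and let $K$ be compact. A \emph{tolerance} is a triple $(r,\varepsilon,\U)$, where $r\in\N$, $\varepsilon>0$, and $\U$ is a neighborhood of $\id$ in $\Diff(M)$. A \emph{$K$-deformation} of $f$ within this tolerance is a continuous path $(f^t)_{0\leq t\leq 1}$ of transversal maps in $C^\infty(M,\R^k)$ such that $f^0=f$ and, for every $t$,
$$\|f^t-f\|_{r,K}<\varepsilon\quad\mbox{and}\quad Z(f^t)=\Phi^t(Z(f))\mbox{ for some }\Phi^t\in\U.$$
We say that $f$ \emph{can be $K$-deformed} into a map with a certain property if within every tolerance there is a $K$-deformation whose endpoint $f^1$ has this property.
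\end{definition}

Since right translations are homeomorphisms of $\Diff(M)$, finitely many such deformations can be performed one after another within any given tolerance. Note also that a compact set which is disjoint from $Z(f)$ remains disjoint from $Z(f^t)$ if $\U$ is small. Both facts will be used tacitly. The next statement is a standard form of Thom's isotopy lemma.

\begin{proposition}\label{small}
Let $f$ be transversal and let $w_\nu\to 0$ in $C^\infty(M,\R^k)$, with supports in a fixed compact set $C$. For every compact $K$ and every tolerance, $(f+tw_\nu)_t$ is a $K$-deformation within this tolerance if $\nu$ is large.
\end{proposition}

\begin{proof}
Choose $\beta\in C_c^\infty(M)$ equal to $1$ on an open neighborhood $V$ of $Z(f)\cap C$ and such that $df$ is surjective on $\supp\beta$. For large $\nu$, the maps $f^t=f+tw_\nu$ have surjective differential on $\supp\beta$ and no zeros in $C\setminus V$. Hence they are transversal. Let $\Phi^t$ be the flow of
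$$X_t=-\beta\,(df^t)^*\big(df^t(df^t)^*\big)^{-1}w_\nu.$$
The map $\partial_tf^t+df^t(X_t)=(1-\beta)w_\nu$ vanishes on the open set $V\cup(M\setminus C)$, which contains every $Z(f^t)$. For fixed $x$, the set of all $t$ with $f^t(\Phi^t(x))=0$ is therefore open and closed. Thus $Z(f^t)=\Phi^t(Z(f))$. The flows are supported in $\supp\beta$ and tend to $\id$ with all derivatives, uniformly in $t$, as $\nu\to\infty$.
\end{proof}

\begin{remark}\label{general position}
\hspace{2em}
\begin{enumerate}
\item[i)] The proof works on compact manifolds as well. If $w_\nu\to 0$ only in $C^1$, it still gives diffeomorphisms which map $Z(f)$ onto $Z(f+w_\nu)$ and tend to $\id$ uniformly.
\item[ii)] Let $C$ be compact and let $S\subseteq C$ be a compact hypersurface, possibly empty. By Remark \ref{spanning} there is a finite dimensional space of global solutions $w:M\to\R^k$ whose values span $\R^k$ at each point near $C$. Fix $\beta\in C_c^\infty(M)$ equal to $1$ near $C$. By the parametric transversality theorem, for almost every $w$ in this space, $0$ is a regular value of every subfamily of the components of $f+\beta w$, both near $C$ and after restriction to $S$. We then say that the map is in \emph{general position} on $C$ and $S$. By Proposition \ref{small}, general position can be achieved by a $K$-deformation which does not change the functions $L_jf_j$ near $C$.
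\end{enumerate}
\end{remark}

We first make $f$ a solution near a large part of its zero set.

\begin{proposition}\label{preparation}
Let $f$ be transversal and a solution near the compact set $K$, and let $C_0$ be compact. Then $f$ can be $K$-deformed into a map $g$ which is a solution near $K\cup(Z(g)\cap C_0)$.
\end{proposition}

\begin{proof}
We may assume that $Z(f)\cap C_0\neq\emptyset$. Let $C$ be a compact neighborhood of $K\cup C_0$, put $Y=Z(f)\cap C$, and let $O\supseteq K$ be an open set on which $f$ is a solution.

Fix $j$. On an open neighborhood $V$ of $Z(f)$ we have $df_j\neq 0$, so the value $q$ of the second order part of $L_j$ on $df_j$ has no zeros in $V$. For $a\in C^\infty(V)$ and $i\geq 0$,
$$L_j(af_j^{i+2})\equiv(i+2)(i+1)\,q\,a\,f_j^i\quad\bmod f_j^{i+1}C^\infty(V).$$
Hence we find recursively $a_0,a_1,\ldots\in C^\infty(V)$, all vanishing on $O\cap V$, with
$$L_j\Big(f_j+\sum_{l<i}a_lf_j^{l+2}\Big)\in f_j^i\,C^\infty(V)\quad\mbox{for all }i.$$
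Let $\gamma\in C_c^\infty(V)$ equal $1$ near $Y$, and let $\chi\in C_c^\infty(\R)$ equal $1$ near $0$. As in Borel's lemma, for sufficiently small $\delta_l>0$ the series
$$b=\sum_{l\geq 0}\gamma a_lf_j^l\,\chi(f_j/\delta_l)$$
converges in $C^\infty(M)$ and satisfies $|bf_j|<1/2$. The path $f_j(1+tbf_j)$ changes neither the zeros of $f_j$, nor its differential at these zeros, nor its values on $O$. At $t=1$ its image under $L_j$ vanishes to infinite order on $Y$. Doing this for each $j$, we may assume that all $L_jf_j$ vanish to infinite order on $Y$.

Choose smooth $\beta_\nu$ equal to $1$ where $\dist(\cdot,Y)\leq 1/\nu$, supported where $\dist(\cdot,Y)\leq 3/\nu$, and with derivatives of order $i$ of size $O(\nu^i)$. Then $\nu\beta_\nu L_jf_j\to 0$ in $C^\infty(M)$. Consequently there are $w_\nu\in C^\infty(M,\R^k)$ with
$$L_jw_{\nu,j}=\beta_\nu L_jf_j\quad(1\leq j\leq k)\quad\mbox{and}\quad\nu w_\nu\to 0.$$
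Fix $\rho\in C_c^\infty(M)$ equal to $1$ near $C$ and put $g_\nu=f-\rho w_\nu$. For large $\nu$, this map is a solution near $K$ and on $\{\dist(\cdot,Y)<1/\nu\}$. By transversality there is $c>0$ with $\dist(x,Y)\leq c|f(x)|$ for $x\in C_0$. Hence the points of $Z(g_\nu)\cap C_0$ have distance $o(1/\nu)$ from $Y$, uniformly. Proposition \ref{small} completes the proof.
\end{proof}

The following proposition allows us to exchange a single component. It requires no estimate for the new component outside $N\cup W$.

\begin{proposition}\label{replacement}
Let $f$ be transversal, let $1\leq j\leq k$, and put $W=\bigcap_{i\neq j}Z(f_i)$. Let $K,N,C',C$ be compact sets such that the following conditions hold.
\begin{enumerate}
\item[a)] $K\subseteq C'\subseteq\inte C$ and $K\cup(Z(f)\cap C)\subseteq\inte N$.
\item[b)] $L_jf_j=0$ near $N$.
\item[c)] There are $u_\nu\in C^\infty(M)$ with $L_ju_\nu=0$ which converge to $f_j$ uniformly on $(N\cup W)\cap C$.
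\end{enumerate}
Then for every tolerance and all large $\nu$ there is a $K$-deformation of $f$ within this tolerance which changes only the $j$-th component and for which $f^1_j=u_\nu$ near $C'$.
\end{proposition}

\begin{proof}
By b), c), and interior elliptic estimates, $u_\nu\to f_j$ in $C^\infty(\inte(N\cap C))$. Choose $\beta\in C_c^\infty(\inte C)$ equal to $1$ near $C'$, and $\gamma\in C_c^\infty(\inte(N\cap C))$ equal to $1$ near $K\cup(Z(f)\cap\supp\beta)$, both with values in $[0,1]$.

First add $t\gamma\beta(u_\nu-f_j)$, $0\leq t\leq 1$, to the $j$-th component. Proposition \ref{small} applies to this path. Then add $t(1-\gamma)\beta(u_\nu-f_j)$, $0\leq t\leq 1$. This second path is stationary outside the compact set $S=\supp((1-\gamma)\beta)$, which lies in $C$ and is disjoint from $K\cup Z(f)$. It therefore suffices to check that the path has no zeros in $S$.

At a point of $S\setminus W$, one of the unchanged components is non-zero. On $S\cap W$, the function $|f_j|$ has a positive lower bound, while the $j$-th component of the path differs from $f_j$ by at most $|u_\nu-f_j|$. By c), there are no zeros in $S\cap W$ for large $\nu$.
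\end{proof}

\section{Nodal sets without holes}\label{nodal}

We need the maximum principle for sets of small volume, see \cite{BerestyckiNirenbergVaradhan}, in the following elementary form.

\begin{proposition}\label{volume}
For every compact $C\subseteq M$ there is $\eta>0$ with the following property. If $D\subseteq C$ is open with $|D|<\eta$, and if $u\in C^\infty(M)$ satisfies $Lu=0$ and vanishes on $\partial D$, then $u=0$ on $D$.
\end{proposition}

\begin{proof}
The function $v$ which equals $u$ on $D$ and $0$ elsewhere is Lipschitz continuous and supported in $C$. Multiplying $Lu=0$ by $v$ and integrating by parts gives $\|v\|_{H^1}\leq c_1\|v\|_{L^2}$. For a suitable $p>2$, the inequalities of H\"older and Sobolev now yield
$$\|v\|_{H^1}\leq c_1|D|^{\frac12-\frac1p}\|v\|_{L^p}\leq c_2|D|^{\frac12-\frac1p}\|v\|_{H^1},$$
where $c_1$ and $c_2$ do not depend on $u$ or $D$. Thus $v=0$ if $|D|$ is small.
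\end{proof}

The next result is the key to the case $k=2$. We make the solution positive on balls of almost full measure and connect these balls to the exterior by arcs. A hole of the nodal set then has so little volume that Proposition \ref{volume} rules it out.

\begin{theorem}\label{no holes}
Let $N$ be a smoothly bounded compact set, let $C'\subseteq\inte C$ be compact sets, let $W$ be closed, and let $\varphi\in C^\infty(M)$. Suppose that the following conditions hold.
\begin{enumerate}
\item[a)] $E:=(N\cup W)\cap C$ is a Runge set.
\item[b)] $|W\cap C|=0$, and $W\cap\partial N$ is nowhere dense in $\partial N$.
\item[c)] $L\varphi=0$ near $N$, and $0$ is a regular value of $\varphi_{|\partial N}$.
\end{enumerate}
Then there are $u_\nu\in C^\infty(M)$ with $Lu_\nu=0$, converging to $\varphi$ uniformly on $E$, such that $|Z(u_\nu)\cap C'|=0$ and $N\cup Z(u_\nu)$ has no hole contained in $C'$.
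\end{theorem}

\begin{proof}
Let $\eta$ be given by Proposition \ref{volume} for $C$. By Vitali's covering theorem and Remark \ref{spanning}, there are finitely many disjoint closed coordinate balls in $\inte C'\setminus E$, each carrying a positive solution in a neighborhood, whose union $B$ satisfies $|\inte C'\setminus(E\cup B)|<\eta$. By b),
\begin{equation}\label{little volume}
|\inte C'\setminus(N\cup B)|<\eta.
\end{equation}
By Proposition \ref{holes} iii), $E\cup B$ is a Runge set.

We mark one boundary point of each ball. We also mark one point outside $W$ in each component of $\partial N\setminus Z(\varphi)$. This is possible by b), and by c) there are only finitely many such components.

To the marked points in $C'$ we attach arcs, one after another. Let $E'$ be the Runge set constructed so far, initially $E\cup B$, and let $y\in C'$ be the next marked point. Near $y$, the set $E'$ is a half-space in suitable coordinates. The adjacent component of $M\setminus E'$ is not relatively compact. Hence there is a smooth embedded arc in $\inte C$ which starts at $y$, meets $E'$ only in $y$, and ends outside $C'$. Its union with $E'$ is again a Runge set by Proposition \ref{holes} iii). Let $A$ be the union of the resulting pairwise disjoint arcs.

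There is $h\in C^\infty(M)$ which equals $\varphi$ near $E$, is a positive solution near $B$, and has no zeros on $A$. Indeed, the prescribed value at the initial point of each arc is non-zero, and we keep its sign along the arc. Apply Proposition \ref{null sets} to the compact set $(N\cap C)\cup B$ and the null set $(W\cap C)\cup A$. We obtain global solutions $u_\nu$ with
$$\|u_\nu-h\|_{1,E\cup B\cup A}\to 0.$$
After adding small global solutions as in Remark \ref{general position} ii), we may assume that $0$ is a regular value of $u_\nu$ near $C'$. Then $|Z(u_\nu)\cap C'|=0$.

Fix $\beta\in C_c^\infty(\inte C)$ equal to $1$ near $C'$. The functions $\tilde u_\nu=\varphi+\beta(u_\nu-\varphi)$ converge to $\varphi$ in $C^1(\partial N)$. By Remark \ref{general position} i), for large $\nu$ every component of $\partial N\setminus Z(\tilde u_\nu)$ contains a marked point. Moreover, $u_\nu$ has no zeros on $B\cup A$ for large $\nu$. We fix such a $\nu$ and assume that $D\subseteq C'$ is a hole of $N\cup Z(u_\nu)$.

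Each ball, together with its arc, is a connected subset of $M\setminus(N\cup Z(u_\nu))$ which is not contained in $C'$. Therefore $D\cap B=\emptyset$, and \eqref{little volume} gives $|D|<\eta$.

\textbf{Claim.} $u_\nu$ vanishes on $\partial D$.

Otherwise, since $\partial D\subseteq\partial N\cup Z(u_\nu)$ and $u_\nu=\tilde u_\nu$ near $C'$, some component $G$ of $\partial N\setminus Z(\tilde u_\nu)$ meets $\overline D$. Let $x\in G\cap\overline D$. Then $x\in C'$, so $x$ has an open neighborhood $V$ on which $u_\nu$ has no zeros and for which $V\setminus N$ is an open half-ball. This half-ball meets $D$, and hence
\begin{equation}\label{half ball}
V\setminus N\subseteq D.
\end{equation}
It follows that $G\cap\overline D$ is open and closed in $G$, so that $G\subseteq\overline D\subseteq C'$. In particular, $G$ contains a marked point $y$ to which an arc has been attached. With $y$ removed, this arc is a connected subset of $M\setminus(N\cup Z(u_\nu))$. It meets $D$ by \eqref{half ball} with $x=y$, and so it lies in $D$. This is impossible because the arc ends outside $C'$. The claim is proved.

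Proposition \ref{volume} now shows that $u_\nu=0$ on $D$, contradicting $D\cap Z(u_\nu)=\emptyset$.
\end{proof}

Condition a) of Theorem \ref{no holes} can be arranged by a purely topological operation.

\begin{proposition}\label{opening}
Let $N$ be a smoothly bounded Runge set, let $C_1\subseteq\inte C_0$ be compact sets, and let $\psi\in C^\infty(M)$. Assume that $0$ is a regular value of $\psi$ near $C_0$ and of $\psi_{|\partial N}$. Then there is an isotopy $(\Psi^t)_{0\leq t\leq 1}$ with $\Psi^0=\id$ and compact support in $\inte C_0\setminus N$ such that $N\cup Z(\psi\circ\Psi^1)$ has no hole contained in $C_1$.
\end{proposition}

\begin{proof}
By the regularity assumptions, every point of $C_0$ has a neighborhood which meets at most two components of $M\setminus(N\cup Z(\psi))$. Hence only finitely many holes of $N\cup Z(\psi)$ are contained in $C_0$. Choose one point in each of them, say $p_1,\ldots,p_m$. These points lie in $\Omega=\inte C_0\setminus N$.

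No component of $\Omega$ is contained in $C_1$, because it would be a hole of $N$. We can therefore choose distinct points $q_1,\ldots,q_m\in\Omega\setminus C_1$ such that $q_i$ and $p_i$ lie in the same component of $\Omega$. As $d\geq 2$, there is an isotopy with compact support in $\Omega$ such that $\Psi^0=\id$ and $\Psi^1(q_i)=p_i$ for all $i$.

If $D\subseteq C_1$ were a hole of $N\cup Z(\psi\circ\Psi^1)$, then $\Psi^1(D)\subseteq C_0$ would be a hole of $N\cup Z(\psi)$. Thus $D$ would contain some $q_i$, which is impossible.
\end{proof}

\section{Solutions with a prescribed zero set}\label{prescribed}

We first combine the previous sections to pass from one compact set to a larger one.

\begin{proposition}\label{step}
Let $k\geq 2$, and let $f\in C^\infty(M,\R^k)$ be transversal and a solution near the Runge set $K$. For every compact $K'$, the map $f$ can be $K$-deformed into a solution near $K'$.
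\end{proposition}

\begin{proof}
Choose Runge sets $C_0,\ldots,C_{k+1}$ with $C_{j+1}\subseteq\inte C_j$ and $K\cup K'\subseteq C_{k+1}$. We perform finitely many $K$-deformations and denote the current map by $f$ throughout.

By Proposition \ref{preparation}, we may assume that $f$ is a solution near $K\cup(Z(f)\cap C_0)$. Since $k\geq 2$, this is a Runge set by Proposition \ref{holes} iii). By Proposition \ref{holes} ii) there is a smoothly bounded Runge set $N$ such that $f$ is a solution near $N$ and
\begin{equation}\label{inside}
K\cup(Z(f)\cap C_0)\subseteq\inte N.
\end{equation}
All later tolerances are taken so small that \eqref{inside} persists.

Assume first that $k\geq 3$. Suppose that $L_if_i=0$ near $C_j$ for $i<j$ and near $N$ for $i\geq j$, as is the case for $j=1$. We put $f$ in general position on $C_0\cup N$, which preserves these properties. Near $C_j$, the set $W=\bigcap_{i\neq j}Z(f_i)$ is then empty or a submanifold of codimension $k-1\geq 2$. By Proposition \ref{holes} i) and iii),
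$$(N\cup W)\cap C_j=(N\cap C_j)\cup(W\cap C_j)$$
is a Runge set. Proposition \ref{null sets} supplies condition c) of Proposition \ref{replacement} with $C=C_j$ and $C'=C_{j+1}$. Hence we can achieve $L_jf_j=0$ near $C_{j+1}$ without changing the other components. After $k$ steps we are done.

Now let $k=2$. We put $f$ in general position on $C_0\cup N$ and $\partial N$, and apply Proposition \ref{opening} to $\psi=f_2$. By \eqref{inside}, the path $f\circ\Psi^t$ is stationary near $N\cup Z(f)$, so it is a $K$-deformation within every tolerance. After this deformation the set $W=Z(f_2)$ satisfies $|W\cap C_1|=0$, and $N\cup W$ has no hole contained in $C_1$. By Proposition \ref{holes} i), $(N\cup W)\cap C_1$ is a Runge set.

Near $N$ nothing has changed. Thus Theorem \ref{no holes} applies with $L=L_1$, $\varphi=f_1$, $C=C_1$, and $C'=C_2$. We use the resulting sequence in Proposition \ref{replacement} with $j=1$. Afterwards $f_1$ coincides near $C_2$ with one of the $u_\nu$. Consequently $L_1f_1=0$ near $C_2$ and $|Z(f_1)\cap C_2|=0$. Moreover,
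$$(N\cup Z(f_1))\cap C_2=(N\cup Z(u_\nu))\cap C_2$$
is a Runge set by Proposition \ref{holes} i). We still have $L_2f_2=0$ near $N$. Hence Proposition \ref{null sets} allows us to apply Proposition \ref{replacement} with $j=2$, $C=C_2$, and $C'=C_3$. The resulting map is a solution near $C_3$.
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Let $k\geq 2$ and let $0$ be a regular value of $f\in C^\infty(M,\R^k)$. Assume that $L_jf_j=0$, $1\leq j\leq k$, near a possibly empty Runge set $K$. Then for all $r\in\N$, $\varepsilon>0$, and every neighborhood $\U$ of $\id$ in $\Diff(M)$ there is $u\in C^\infty(M,\R^k)$ with the following properties.
\begin{enumerate}
\item[i)] $L_ju_j=0$ on $M$ for $1\leq j\leq k$.
\item[ii)] $0$ is a regular value of $u$, and $u^{-1}(0)=\Phi(f^{-1}(0))$ for some $\Phi\in\U$.
\item[iii)] $\|u-f\|_{r,K}<\varepsilon$. More precisely, $u$ is the endpoint of a $K$-deformation of $f$ within the tolerance $(r,\varepsilon,\U)$.
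\end{enumerate}
\end{theorem}

\begin{proof}
The diffeomorphisms form an open subset of $C^\infty(M,M)$ in the strong topology \cite[Chapter 2, Section 1]{Hirsch}. Hence there are a locally finite cover of $M$ by compact sets $A_i$ and numbers $r_i\in\N$, $0<\delta_i\leq 1$, such that every smooth map $\Phi:M\to M$ with
\begin{equation}\label{box}
\|\Phi-\id\|_{r_i,A_i}\leq\delta_i\quad\mbox{for all }i
\end{equation}
is a diffeomorphism belonging to $\U$. Let $K=K_0,K_1,\ldots$ be Runge sets which exhaust $M$ and satisfy $K_m\subseteq\inte K_{m+1}$.

We construct transversal maps $g_m$ and diffeomorphisms $\Phi_m$ such that $g_m$ is a solution near $K_m$ and $Z(g_m)=\Phi_m(Z(f))$. We start with $g_0=f$ and $\Phi_0=\id$. Given $g_m$ and $\Phi_m$, choose $0<\varepsilon_m\leq\varepsilon_{m-1}/2$, where $\varepsilon_{-1}=\varepsilon$, so small that every smooth $g$ with $\|g-g_m\|_{1,K_m}\leq 2\varepsilon_m$ has surjective differential at its zeros in $K_m$. The set
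$$\U_m=\{\Theta\in\Diff(M);\ \|\Theta\circ\Phi_m-\Phi_m\|_{r_i+m,A_i}<2^{-m-1}\delta_i\mbox{ for all }i\}$$
is a neighborhood of $\id$. Proposition \ref{step} yields a $K_m$-deformation of $g_m$, within the tolerance $(r+m,\varepsilon_m,\U_m)$, into a solution $g_{m+1}$ near $K_{m+1}$. We put $\Phi_{m+1}=\Theta\circ\Phi_m$, where $\Theta\in\U_m$ satisfies $Z(g_{m+1})=\Theta(Z(g_m))$.

The sequences $(g_m)$ and $(\Phi_m)$ converge with all derivatives on compact sets. The limit $u$ of the first one is a global solution, and it is transversal because $\|u-g_m\|_{1,K_m}\leq 2\varepsilon_m$. The limit $\Phi$ of the second one satisfies \eqref{box}, so $\Phi\in\U$.

Clearly $\Phi(Z(f))\subseteq Z(u)$. Conversely, let $x\in Z(u)$. As $du(x)$ is surjective, there are $x_m\in Z(g_m)$, for large $m$, with $x_m\to x$. Write $x_m=\Phi_m(z_m)$ with $z_m\in Z(f)$. All $\Phi_m$ satisfy \eqref{box}, so $(z_m)$ is bounded in the ambient Euclidean space. A subsequence converges to some $z\in Z(f)$, and $x=\Phi(z)$. This proves i) and ii).

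Finally, run through the $m$-th deformation during the time interval $[1-2^{-m},1-2^{-m-1}]$. The resulting path extends continuously to $t=1$ with value $u$. By the choice of $\varepsilon_m$ and $\U_m$, it is a $K$-deformation of $f$ within $(r,\varepsilon,\U)$.
\end{proof}

\begin{corollary}\label{characterization}
Let $Z\subseteq M$ be a properly embedded submanifold of codimension $k\geq 2$. Then the following are equivalent.
\begin{enumerate}
\item[i)] $Z$ is the zero set of a transversal map in $C^\infty(M,\R^k)$.
\item[ii)] For some $\Phi\in\Diff(M)$, the set $\Phi(Z)$ is the zero set of a transversal solution of $L_1u_1=\ldots=L_ku_k=0$ on $M$.
\item[iii)] Every neighborhood of $\id$ contains a diffeomorphism $\Phi$ as in ii).
\end{enumerate}
In particular, ii) and iii) do not depend on the operators.
\end{corollary}

\begin{proof}
Theorem \ref{main} shows that i) implies iii), and iii) clearly implies ii). If $u$ is as in ii), then $u\circ\Phi$ is as required in i).
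\end{proof}

\section{Complex valued solutions}\label{complex}

In this section we take $k=2$ and $L_1=L_2=L$, and we identify $\R^2$ with $\C$. We start with the empty zero set.

\begin{corollary}\label{zero free}
Every continuous map $f:M\to\C\setminus\{0\}$ is homotopic to a smooth map $u:M\to\C\setminus\{0\}$ with $Lu=0$. If $f$ is smooth and satisfies $Lf=0$ near a Runge set $K$, then $\|u-f\|_{r,K}$ can be made arbitrarily small for any given $r$.
\end{corollary}

\begin{proof}
Smooth $f$ by a small homotopy which is stationary near $K$, and apply Theorem \ref{main}. As $Z(f)=\emptyset$, no map of the deformation has a zero.
\end{proof}

\begin{example}
Let $\Omega\subseteq\R^d$ be a bounded domain, and let $L$ be elliptic with smooth real coefficients near $\overline\Omega$. For instance, $L=\operatorname{div}(\sigma\nabla\,\cdot\,)+\omega^2q$ with an anisotropic $\sigma$ and an arbitrary real frequency $\omega$. Corollary \ref{zero free}, applied to a connected neighborhood of $\overline\Omega$, gives real solutions $u_1,u_2$ with $u_1^2+u_2^2>0$ on $\overline\Omega$. Thus, for such coefficients, the non-vanishing complex solution needed in \cite{BalUhlmann} exists on the whole domain, and the number $d+1$ mentioned in the introduction can be replaced by $2$.
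\end{example}

\begin{corollary}\label{links}
Assume that $H^2(M;\mathbb{Z})=0$, and let $Z\subseteq M$ be a properly embedded submanifold of codimension two with orientable normal bundle. Then every neighborhood of $\id$ in $\Diff(M)$ contains a diffeomorphism $\Phi$ such that $\Phi(Z)=u^{-1}(0)$ for a transversal solution $u:M\to\C$ of $Lu=0$.
\end{corollary}

\begin{proof}
An orientation and a metric make the normal bundle a complex line bundle. Its pull-back to a tubular neighborhood has a tautological section which vanishes transversally and exactly on $Z$. Using this section to glue with the trivial bundle over $M\setminus Z$, we obtain a line bundle on $M$ with a section having the same property. This bundle is trivial because its Chern class vanishes. Hence condition i) of Corollary \ref{characterization} holds.
\end{proof}

\begin{example}
Let $V\in C^\infty(\R^3)$ be any real potential. By Corollary \ref{links}, every locally finite union of disjoint smooth knots and properly embedded lines is, after an arbitrarily small deformation, the entire zero set of a complex valued solution of $\Delta u+Vu=0$. In particular, the Laplace equation and the Helmholtz equation each have a solution on $\R^3$ whose zero set consists of exactly one knot of every tame knot type and of nothing else.
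\end{example}

\begin{remark}
\hspace{2em}
\begin{enumerate}
\item[i)] Theorem \ref{main} fails for $k=1$, even for the empty set. The spherical mean of a solution of $\Delta u+u=0$ on $\R^3$ over a sphere of radius $R$ centered at $x$ is $u(x)\sin(R)/R$. Hence every real solution has a zero on every sphere of radius $\pi$.
\item[ii)] The real and imaginary parts of the solutions in this section are constructed separately, which requires real coefficients. We make no claim about the zeros of a single solution of an equation with complex coefficients, nor about the growth of our solutions at infinity.
\end{enumerate}
\end{remark}

\end{document}
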